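\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\textbf{Unconditional stability of steady polytropic Navier-Stokes flows on a finite interval with noncharacteristic boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider steady inflow-outflow solutions of the isentropic compressible Navier-Stokes equations on an interval. Melinand and Zumbrun showed that spectral stability implies nonlinear stability in $H^2\times H^3$. They proved spectral stability at small amplitude and observed it numerically at large amplitude. We prove it for every pressure law $a\rho^\gamma$ with $\gamma\geq1$, every viscosity and all boundary data. For a general convex pressure, we prove it for all compressive solutions and for an explicit range of large expansive ones. We deduce nonlinear exponential stability in $H^1\times H^1$, with no spectral assumption and no compatibility conditions beyond the boundary conditions. The proof rests on differential inequalities between quadratic forms along the eigenvalue equation, and uses no numerical computation.
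\end{abstract}

\section{Introduction}

This paper concerns the stability of steady viscous flow through a channel of finite length, in 1D isentropic gas dynamics, with boundary data of arbitrary size. The problem was posed by Melinand and Zumbrun \cite{MZ}. They reduced nonlinear stability to a spectral condition, and their Evans function computations for $P(\rho)=\rho^{1.4}$ suggested that this condition always holds.

\medskip

We prove that it does, for every polytropic gas. Every steady solution is therefore exponentially stable, whatever its amplitude, Mach number or Reynolds number. We also lower the regularity required of the perturbations to $H^1\times H^1$.

\subsection{Setting}
The equations are
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+P(\rho))_x=\nu u_{xx},
\end{aligned}\right.\qquad 0<x<1,
\end{equation}
with
\begin{equation}\label{BC}
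\rho(t,0)=\rho_0>0,\qquad u(t,0)=u_0>0,\qquad u(t,1)=u_1>0 .
\end{equation}
Throughout, $\nu>0$ is constant, $P$ is smooth on $(0,\infty)$ with $P'>0$, and $m=\rho_0u_0$. Our results hold under either of the following assumptions:
\begin{itemize}
\item[(A)] $P(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma\geq1$, the data \eqref{BC} being arbitrary;
\item[(B)] $P''\geq0$ and $u_1\leq u_0\,e^{m/\nu}$.
\end{itemize}
The inequality in (B) holds whenever $u_1\le u_0$. For any fixed data, it holds for all small $\nu$.

\medskip

The closest earlier result is \cite[Theorem 6.3]{MZ}: if the linearized operator has a spectral gap, then small compatible $H^2\times H^3$ perturbations decay exponentially. The gap is proved there for $u_1$ close to $u_0$. Small-amplitude stability has since been obtained for general symmetrizable systems \cite{MZ2} and for density-dependent viscosity \cite{Strani}. Convergence to rigid motions is treated in \cite{BFN}. For large-amplitude steady states on an interval, the evidence that we know of is numerical \cite{MZ,BMZ}. On the half line, large expansive inflow layers are stable by \cite{MN}, and compressive layers are treated in \cite{CHNZ} by a combination of asymptotics and numerics. On the whole line, large shocks are stable by \cite{VY,HH}.

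\medskip

Section \ref{s:steady} recalls the steady states. In Section \ref{s:linear} we prove a high frequency estimate and rewrite the eigenvalue problem on the imaginary axis. Section \ref{s:spectral} establishes spectral stability (Theorem \ref{t:spectral}). Section \ref{s:local} recalls the local theory, and Section \ref{s:nonlinear} contains our main result, Theorem \ref{t:main}.

\subsection{Discussion and open problems}

By a homotopy argument, it is enough to exclude imaginary eigenvalues. To do so, we solve the eigenvalue equation from the inflow end and follow the sign of several quadratic forms in the solution. The main one, $F$, is an acoustic energy flux. It is not monotone, but we can propagate its positivity with the help of a second form $Q$, which is monotone for convex pressures as long as $F\geq 0$. This settles the compressive case. The adjoint of an expansive problem has the same structure as a compressive one, so the argument also covers moderate expansions. Strong expansions need a separate argument, and only there do we use the power law.

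Some of our tools are borrowed. The exponential weight in Proposition \ref{p:hf} is of Goodman type \cite{Goodman}, as in \cite{MZ}, and the passage from resolvent bounds to nonlinear decay follows the scheme of \cite{MZ}. The quantity $A-i\tau/U$ below is an integrated form of the effective velocity used in \cite{VY,HH}. Lemma \ref{l:growth} is a variant of the Lagrangian energy estimate for expansive layers \cite{MN}.

\medskip

We do not reach the most general statement suggested by \cite{MZ}, namely stability under the sole assumption $P'>0$. Large-amplitude stability remains open for nonconvex pressures, and for general convex pressures when $u_1>u_0e^{m/\nu}$. Large perturbations are not considered. For nonisentropic gas dynamics, the numerical counterexample of \cite{BMZ} indicates that a convex entropy is not enough for stability.

\subsection*{Notation}
We write $|\cdot|_2$ and $|\cdot|_{H^1}$ for the norms of $L^2(0,1)$ and $H^1(0,1)$, and $y_-=\max(-y,0)$. The value of the constant $C$ may change from line to line. Statements of \cite{MZ} are numbered as in its arXiv version.

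\section{Steady states}\label{s:steady}

By \cite[Proposition 2.1]{MZ}, problem \eqref{NS}-\eqref{BC} has exactly one steady solution $(\hat\rho,\hat u)$ with $\hat\rho>0$. It satisfies
\begin{equation}\label{profile}
\hat\rho\hat u=m,\qquad \nu\hat u_x=m\hat u+P(\hat\rho)-b
\end{equation}
for some constant $b$. This is a scalar autonomous equation for $\hat u$, so $\hat u_x$ has the sign of $u_1-u_0$. We call the solution \emph{compressive} if $u_1<u_0$ and \emph{expansive} if $u_1>u_0$.

\begin{lemma}\label{l:steady}
(i) If $u_0<u_1\leq u_0e^{m/\nu}$, then $\nu\hat u_x(1)\leq mu_1$.

(ii) The steady state can be joined to the constant state $(\rho_0,u_0)$ by a path of steady states, continuous in $C^2$, with the same inflow data and with outflow velocities between $u_0$ and $u_1$.
\end{lemma}

\begin{proof}
(i) The function $\nu\hat u_x-m\hat u=P(\hat\rho)-b$ is decreasing. If it were positive at $x=1$, it would be positive everywhere, and then $u_1>u_0e^{m/\nu}$.

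(ii) Move $b$ to $mu_0+P(\rho_0)$ in \eqref{profile}, keeping $\hat u(0)=u_0$. By comparison, the solutions stay between $u_0$ and $\hat u$, so they exist on $[0,1]$.
\end{proof}

\section{Linear estimates}\label{s:linear}

\subsection{The eigenvalue problem}
Linearization about $(\hat\rho,\hat u)$ gives
\begin{equation}\label{eig}
\left\{\begin{aligned}
&\lambda r+(\hat\rho v+\hat ur)_x=0,\\
&\lambda\hat\rho v+(mv+P'(\hat\rho)r)_x+\hat u_x(\hat\rho v+\hat ur)-\nu v_{xx}=0,
\end{aligned}\right.
\end{equation}
with $r(0)=v(0)=v(1)=0$. We write this as $(\lambda\mathcal S-\mathcal L)(r,v)=0$, where $\mathcal S=\mathrm{diag}(1,\hat\rho)$ and the domain of $\mathcal L$ consists of the pairs in $H^1\times H^2$ that satisfy the boundary conditions. We use three facts from \cite[Proposition 3.2, Lemma 3.6, Proposition 4.1]{MZ}:
\begin{itemize}
\item $\mathcal L$ has a compact inverse on $L^2$, so the spectrum of $\mathcal S^{-1}\mathcal L$ consists of nonzero eigenvalues;
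\item $\mathcal S^{-1}\mathcal L$ generates a $C^0$ semigroup on $L^2$;
\item for a constant state, all eigenvalues have negative real part.
\end{itemize}
The next estimate is proved in \cite[Proposition 7.1]{MZ} under extra conditions on the profile. These are not needed.

\begin{prop}\label{p:hf}
There exist $\Lambda,C>0$ such that, if $\re\lambda\geq0$ and $|\lambda|\geq\Lambda$, then
\[
|(r,v)|_2\leq C|(\lambda\mathcal S-\mathcal L)(r,v)|_2
\]
on the domain of $\mathcal L$. The constants are uniform along the path of Lemma \ref{l:steady}.
\end{prop}

\begin{proof}
Let $f=(\lambda\mathcal S-\mathcal L)(r,v)$, $\phi_2=e^{-Mx}$ and $\phi_1=\phi_2P'(\hat\rho)/\hat\rho$. Fix $M$ so large that $\phi_1\hat u_x-\frac12(\phi_1\hat u)_x\geq\phi_1$. Multiply the two equations by $\phi_1\bar r$ and $\phi_2\bar v$, integrate, and add the real parts. The terms in $\bar rv_x$ cancel and the boundary term at $x=1$ is nonnegative. Young's inequality then gives
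\[
|r|_2^2+|v_x|_2^2\leq C(|v|_2^2+|f|_2^2).
\]
Multiplying the second equation by $\bar v$ gives $|\lambda||v|_2^2\leq C(|r|_2^2+|v|_{H^1}^2+|f|_2^2)$. For large $|\lambda|$, the two bounds imply the result.
\end{proof}

\subsection{Imaginary eigenvalues}\label{s:imag}
Let $\lambda=i\omega$ with $\omega>0$. We use the variable $s=\omega\int_0^x dy/\hat u\in[0,L]$, and from now on a prime on a function of $s$ denotes $d/ds$. Set
\[
U=\frac{m\hat u}{\nu\omega},\quad k=\frac{\hat\rho P'(\hat\rho)}{\nu\omega},\quad p=\frac{P(\hat\rho)}{\nu\omega},\quad g=\frac{\hat u_x}{\omega},\quad d=-\frac b{\nu\omega},\quad K=k-g .
\]
By \eqref{profile}, $g=U+p+d$. Hence $K+U=k-p-d$, and
\begin{equation}\label{coef}
U'=gU,\qquad p'=-gk,\qquad g'=(U-k)g,\qquad (k-p)'=-g\,\frac{\hat\rho^2P''(\hat\rho)}{\nu\omega}.
\end{equation}
In the unknowns $A=(\nu v_x-P'(\hat\rho)r)/m-v$ and $B=v+\hat ur/\hat\rho$, system \eqref{eig} reads
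\[
v'=U(A+v)+k(B-v),\qquad A'=iv+gB,\qquad B'=i(v-B)+gB .
\]
With $z=v-igB$ and $\tau=z-B$, it becomes
\begin{equation}\label{sys}
A'=iz,\qquad B'=i\tau,\qquad z'=U(A+z)-K\tau,\qquad z=B+\tau .
\end{equation}
The inflow conditions say that $B(0)=\tau(0)=0$. We normalize $A(0)=1$ and call the resulting solution the \emph{inflow solution}. Then $i\omega$ is an eigenvalue if and only if $v(L)=0$ for this solution. The following lemma gives two ways to exclude this.

\begin{lemma}\label{l:criteria}
The number $i\omega$ is not an eigenvalue if one of the following holds.

(i) The inflow solution satisfies $|z(L)|>|\tau(L)|$.

(ii) $\tilde B(L)\neq0$, where $(\tilde A,\tilde B,\tilde\tau)$ solves \eqref{sys} with the coefficients $\tilde U(s)=U(L-s)$, $\tilde K(s)=k(L-s)$ and the initial value $(1+ig(L),0,-iU(L))$.
\end{lemma}

\begin{proof}
(i) If $v=0$, then $z=-igB$ and $|\tau|^2=|z|^2+|B|^2$.

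(ii) We have $\tau'=U(A+B)-(K-U+i)\tau$. Differentiation shows that
\[
\tilde B(L-s)A(s)+\tilde A(L-s)B(s)+i\,\tilde\tau(L-s)\tau(s)/U(s)
\]
is constant. It equals $\tilde B(L)$ at $s=0$ and $v(L)$ at $s=L$.
\end{proof}

\subsection{Quadratic identities}
In this part and in Section \ref{s:positive}, $U>0$ and $K$ are arbitrary smooth coefficients in \eqref{sys}. We \emph{define} $g=U'/U$, $k=K+g$ and $\kappa=K-U$, so that $\tau'=U(A+B)-(\kappa+i)\tau$. Let
\begin{align*}
&F=\re(A\bar B), &&R=\re(\tau\bar B), &&J=\re(i\tau\bar B), &&X=|\tau|^2/(2U),\\
&V=\re(i\tau\bar A)-X, &&W=V+J, &&Y=\re(iB\bar A)+X, &&E=|z|^2-|\tau|^2 .
\end{align*}
Note that $E=|B|^2+2R$. Finally, let $Q=W+Y+\kappa F$.

\begin{lemma}\label{l:id}
Every solution of \eqref{sys} satisfies
\begin{align}
F'&=W+X,\label{F}\\
W'&=-\kappa W+R+(3U+k)X,\label{W}\\
R'&=-\kappa R+UF+U|B|^2-W+V,\label{R}\\
V'&=-\kappa V+UY+kX,\label{V}\\
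Y'&=E-(2\kappa+g)X=|z|^2-(k+K)X,\label{Y}\\
E'&=-\kappa E+2UF+(U+K)|B|^2,\label{E}\\
Q'&=\tfrac12\big(E+|B+2\tau|^2\big)+\kappa'F.\label{Q}
\end{align}
\end{lemma}

\begin{proof}
Identities \eqref{F} and \eqref{R} come directly from \eqref{sys}. With $T=\re(\tau\bar A)$, we also find
\begin{align*}
&(|B|^2)'=2J,\qquad X'=T+R-(2\kappa+g)X,\qquad (Y-X)'=|B|^2+R-T,\\
&J'=-\kappa J+R+3UX-UY,\qquad (V+X)'=-\kappa(V+X)+UY+UX+T+R .
\end{align*}
Linear combinations give \eqref{W} and \eqref{V}--\eqref{E}. They also give $Q'=R+E+2|\tau|^2+\kappa'F$, which is \eqref{Q}.
\end{proof}

\section{Spectral stability}\label{s:spectral}

\subsection{Positivity for decreasing velocities}\label{s:positive}

\begin{prop}\label{p:positive}
Assume that $K>0$ and $\mu:=-U'/U>0$ on $[0,L]$, and that one of the following holds:
\begin{itemize}
\item[(a)] $\mu\leq K$ and $K'\geq0$;
\item[(b)] $\mu\leq K+U$, $K'\geq\mu K$ and $\mu'=\kappa\mu$.
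\end{itemize}
Then every nonzero solution of \eqref{sys} with $B(0)=0$ and $V(0)\geq0$ satisfies $F>0$ and $E>0$ on $(0,L]$.
\end{prop}

\begin{proof}
In both cases $\kappa'>0$, $K/U$ is increasing and $k=K-\mu\geq-U$. In case (a), $k\geq0$. At $s=0$ we have $F=R=E=0$, and $V,W,Y,Q$ are nonnegative.

\medskip
\noindent\emph{Step 1: setup.} If $\tau(0)\neq0$, then $F'(0)=V(0)+X(0)>0$. If $\tau(0)=0$, then $X\sim\frac12U|A(0)|^2s^2$ and $W=O(s^3)$ by \eqref{W}. In both cases, $F>0$ and $|B|=o(|\tau|)$ for small $s>0$. By \eqref{E}, it suffices to prove that $F$ has no zero in $(0,L]$.

Suppose that $s_*$ is its first zero. On $[0,s_*]$ we have $F\geq0$, hence $E\geq0$ by \eqref{E}, hence $Q\geq0$ by \eqref{Q}. Inserting $Y\geq-V-J-\kappa F$ in \eqref{V} gives
\begin{equation}\label{Vsub}
V'\geq-KV-UJ-\kappa UF+kX .
\end{equation}
The set where $\kappa\leq0$ is empty or an initial interval, and we need a different bound on it. There $Y\geq0$ by \eqref{Y}. The function $\sigma=U/(3U-K)$ is increasing and at most $1/2$, so \eqref{V} and \eqref{Y} give
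\[
(V+\sigma Y)'\geq|\kappa|(V+\sigma Y)+\big((1-\sigma)k+\sigma(2U-K)\big)X .
\]
The coefficient of $X$ equals $(1-\sigma)(k+U)\geq0$. Thus $V+\sigma Y\geq0$, and \eqref{V} yields
\begin{equation}\label{Vsup}
V'\geq-2UV+kX\qquad\text{where }\kappa\leq0 .
\end{equation}

We will construct nonnegative Lipschitz weights $(\phi,j,q,\ell)$ on $[0,s_*]$, equal to $(1,0,0,0)$ at $s_*$, such that
\[
\Phi=\phi F+jW+qR+\ell V
\]
is nondecreasing, and strictly increasing near $0$. This gives the contradiction $0=F(s_*)=\Phi(s_*)>\Phi(0)\geq0$. The weights are built backward from $s_*$, and a dot denotes $-d/ds$. We write
\[
\mathcal B=\phi+(3U+k)j+k\ell,\qquad c=j-\kappa q-\dot q .
\]

\noindent\emph{Step 2: the region $\kappa>0$.} If $\kappa(s_*)\leq0$, we go directly to Step 3. Otherwise, take
\[
\phi=1,\quad j=\frac{\sin\theta}{\sqrt2},\quad q=1-\cos\theta,\qquad\dot\theta=\sqrt2-\kappa\tan\theta,\quad\dot\ell=q-K\ell,
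\]
with $\theta(s_*)=\ell(s_*)=0$. Since $\dot\kappa<0$, differentiating the equation for $\theta$ shows that $\dot\theta$ stays positive. So $\kappa\tan\theta<\sqrt2$, $\theta<\pi/2$ and $\dot q\geq0$. Moreover, $\dot j=1-q-\kappa j$ and
\[
c=-j+\kappa\Big(\frac1{\cos\theta}-1\Big),\qquad 0\leq\kappa\Big(\frac1{\cos\theta}-1\Big)\leq\frac{\sqrt2\sin\theta}{1+\cos\theta}\leq2j .
\]
Hence $c^2\leq j^2=q-q^2/2$. From \eqref{F}--\eqref{R} and \eqref{Vsub} we get
\begin{equation}\label{Phisub}
\Phi'\geq U(q-\kappa\ell)F+cR-U\ell J+Uq|B|^2+\mathcal B\,\frac{|\tau|^2}{2U}.
\end{equation}

Let $N=K$ in case (a) and $N=K+\mu/2$ in case (b). Then $N'\geq N(N-K)$. This is clear in case (a). In case (b), $N\leq2K$, so $N'\geq\mu K\geq N\mu/2$. The identity
\[
(q-N\ell)^{\textstyle\cdot}=\dot q-N(q-N\ell)+\ell\big(N'-N(N-K)\big)
\]
then shows that $N\ell\leq q$. In particular, the first term in \eqref{Phisub} is nonnegative. Since $R^2+J^2=|\tau|^2|B|^2$, the remaining terms have a nonnegative sum provided that
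\[
c^2+U^2\ell^2\leq2q\mathcal B .
\]
We have $\mathcal B\geq1-qk_-/N$ and $q\leq1$, so it is enough to check that
\[
\frac{U^2}{N^2}+\frac{2k_-}{N}\leq\frac32 .
\]
If $k\geq0$, this holds because $N\geq K\geq U$. If $k<0$, we are in case (b), with $k_-\leq U$ and $N=(3K+k_-)/2\geq(3U+k_-)/2$. The left side is then at most $4/9+1$. Note also that $\mathcal B\geq1/2$.

\medskip
\noindent\emph{Step 3: the region $\kappa\leq0$.} We continue the weights by
\[
\dot\phi=|\kappa|q,\qquad\dot j=|\kappa|j+\phi-q,\qquad\dot\ell=q-2U\ell,\qquad\dot q=|\kappa|q+2j .
\]
If $q$ reaches $\phi$, we use $\dot q=|\kappa|q$ from then on, so that $q=\phi$. In both phases $q\leq\phi$ and $|c|=j$. From \eqref{F}--\eqref{R} and \eqref{Vsup} we get
\begin{equation}\label{Phisup}
\Phi'\geq KqF+cR+Uq|B|^2+\mathcal B\,\frac{|\tau|^2}{2U}.
\end{equation}
We must show that $j^2\leq2q\mathcal B$. The function $D=q\phi-q^2/2+Uqj-j^2$ is nonnegative at the start of this step. In the first phase,
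\[
\dot D=2|\kappa|D+Kq(\phi-q)+2Uj^2+\dot Uqj,
\]
and in the second, $\dot D=2|\kappa|D+\dot Uqj$. As $\dot U>0$, we get $D\geq0$.

We claim that $k_-\ell\leq\frac34q$. Granting this, $\mathcal B\geq\phi-\frac34q+2Uj\geq\phi/4$, and
\[
2q\mathcal B\geq2q\phi-\tfrac32q^2+4Uqj\geq q\phi-\tfrac12q^2+Uqj\geq j^2 .
\]

The claim is trivial in case (a). In case (b), put
\[
N=\max\big\{\tfrac12(K+U+\mu),\ \tfrac43\min(\mu,U)\big\}.
\]
This agrees with the $N$ of Step 2 at $\kappa=0$, and $N\geq\frac43k_-$. So it suffices to propagate $N\ell\leq q$. We have
\[
(q-N\ell)^{\textstyle\cdot}\geq(|\kappa|-N)(q-N\ell)+\ell\big(N(3U-K-N)-\dot N\big),
\]
and we check that the last bracket is nonnegative almost everywhere. Recall that $\dot U=\mu U$, $\dot K\leq-\mu K$ and $\dot\mu=|\kappa|\mu$.
\begin{itemize}
\item Where $N=\frac12(K+U+\mu)$ or $N=\frac43\mu$, we have $\mu\leq N\leq2U$ and $\dot N\leq|\kappa|N$. Also $|\kappa|\leq3U-K-N$.
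\item Where $N=\frac43U$, the definition of $N$ forces $\mu\leq\frac53U-K=3U-K-N$, while $\dot N=\mu N$.
\end{itemize}
This proves the claim.

\medskip
Thus $\Phi'\geq0$ on $[0,s_*]$. Since $\mathcal B>0$ and $|B|=o(|\tau|)$ near $s=0$, \eqref{Phisub} and \eqref{Phisup} also give $\Phi'>0$ for small $s>0$. The proof is complete.
\end{proof}

\subsection{Strongly expansive polytropic states}\label{s:strong}

In this part we assume (A) and $b<0$, and we consider the inflow solution. The coefficients of Section \ref{s:imag} satisfy
\[
d>0,\qquad g=p+U+d,\qquad k=\gamma p,\qquad p'=-\gamma gp,\qquad K=(\gamma-1)p-U-d .
\]
In particular, $K$ is decreasing. Set
\[
w=|z|^2,\quad e=\frac{|\tau|^2}{U^2},\quad Z=\frac{2V}U=|A|^2-\Big|A-\frac{i\tau}U\Big|^2,\quad G=\re(A\bar z),\quad\Pi=\re(iz\bar A).
\]
Then $\Pi=Y+UZ/2$ and $G^2+\Pi^2=w|A|^2$. By \eqref{V} and \eqref{Y},
\begin{equation}\label{ZYP}
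\begin{aligned}
Z'&=(U-k)Z+2Y+ke=-kZ+2\Pi+ke,\\
Y'&=w-\tfrac12(k+K)Ue,\\
\Pi'&=w+U\Pi-\tfrac12KU(Z+e).
\end{aligned}
\end{equation}
Our aim is to prove that $Z\geq0$. The next lemma explains why.

\begin{lemma}\label{l:hardy}
If $Z\geq0$ on $[0,s_*]$, then $E>0$ on $(0,s_*]$.
\end{lemma}

\begin{proof}
We have $(F-|B|^2/2)'=V+X\geq X$. Since $U'\geq dU$, the Cauchy-Schwarz inequality gives
\[
|B(s)|^2\leq2\int_0^sU\int_0^sX\leq\frac{2U(s)}d\int_0^sX .
\]
Hence $2UF\geq(U+d)|B|^2$. As $U+K\geq-d$, \eqref{E} yields $E'+\kappa E\geq U|B|^2$. Finally, $B\neq0$ for small $s>0$.
\end{proof}

If $K(0)\leq0$, set $s_1=0$. Otherwise $\gamma>1$, and we let $[0,s_1]$ be the part of $[0,L]$ where $K\geq0$. The next two lemmas concern the second case. We write
\[
\alpha=\tfrac95(\gamma+1)p,\qquad\eta=\frac{\gamma-1}\gamma .
\]

\begin{lemma}\label{l:growth}
On $[0,s_1]$ we have $2UG\geq\alpha w+2K|\tau|^2$. Consequently,
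\begin{equation}\label{growth}
w'\geq(\alpha+2U)w+2K|\tau|^2-2K|\tau||z| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G=2G-(\alpha w+2K|\tau|^2)/U$ and $\beta=\alpha+U$. We use $G'=\re(A\bar z')$, $UA=z'+K\tau-Uz$ and $(|\tau|^2)'=2\re(z'\bar\tau)$ to obtain
\begin{align*}
U\mathcal G&=2\re(z'\bar z)+2K\re(\tau\bar z)-2K|\tau|^2-(\beta+U)w,\\
U\mathcal G'&=2|z'|^2-2\re\big(\bar z'(K\tau+\beta z)\big)+2(gK-K')|\tau|^2+(\gamma+1)g\alpha w .
\end{align*}
We form $U(\mathcal G'+\frac\beta3\mathcal G)$ and minimize over $z'$. The terms in $\re(\tau\bar z)$ cancel, which leaves
\[
U\Big(\mathcal G'+\frac\beta3\mathcal G\Big)\geq\Big(2(gK-K')-\frac{2\beta K}3-\frac{K^2}2\Big)|\tau|^2+\Big((\gamma+1)g\alpha-\frac{5\beta^2}9-\frac{\beta U}3\Big)w .
\]
Now $gK-K'=g((\gamma^2-1)p-d)\geq(\gamma+1)gK$ and $(\gamma+1)g\geq\frac59\alpha+2U$. Since $K\geq0$, we also have $K+U\leq\frac59\alpha$. So the first coefficient is at least $K(\frac{10}9-\frac23-\frac5{18})\alpha\geq0$, and the second is at least $\frac59\alpha U-\frac89U^2\geq0$. As $\mathcal G(0)=0$, we conclude that $\mathcal G\geq0$. The formula for $U\mathcal G$ then gives \eqref{growth}.
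\end{proof}

\begin{lemma}\label{l:cones}
On $[0,s_1]$ we have, for all $h\geq0$,
\[
S_1(h):=Z+2hY+\tfrac43h^2w\geq0,\qquad S_2(h):=Z+2h\Pi+\eta h^2w\geq0 .
\]
\end{lemma}

\begin{proof}
As $s\to0$, we have $w\sim U^2s^2$, $Z\sim ks^3/3$ and $Y,\Pi=O(s^3)$. So both inequalities hold strictly on some interval $(0,s_0]$.

Replace $Z$ by $Z-\delta e^{-Ms}$, with $M>\max k$, and redefine $\Pi=Y+UZ/2$ accordingly. Here $\delta>0$ is so small that the strict inequalities persist at $s_0$. This only adds strictly positive terms to the equations for $Z$ and $\Pi$ in \eqref{ZYP}. Suppose that the strict inequalities first fail at some point of $(s_0,s_1]$. By Lemma \ref{l:hardy}, $w>|\tau|^2$ there. So at this point $S_1,S_2\geq0$ on $[0,\infty)$, and $S_i(h)=0$ for some $i$ and some $h\geq0$. We show that the terms written in \eqref{ZYP} give $\partial_sS_i(h)\geq0$. The added terms then make this derivative strictly positive, which is a contradiction, and the lemma follows as $\delta\to0$.

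If $h=0$, then $Z=0$ and $Y\geq0$, so $Z'\geq0$. From now on $h>0$, and we put $\zeta=Uh$, so that $e=h^2|\tau|^2/\zeta^2$.

\medskip
\noindent- \emph{The case $S_1(h)=0$.} Here $Y=-\frac43hw$ and $Z=\frac43h^2w$. We must have $\zeta\geq1/4$, since otherwise $S_1(h)>(1-\zeta)S_2(h/(1-\zeta))\geq0$. By \eqref{ZYP},
\[
\frac{3}{4h^2}\,\partial_sS_1=w'+\Big(U-k-\frac U{2\zeta}\Big)w+\frac34\,\frac{k-\zeta(k+K)}{\zeta^2}|\tau|^2 .
\]
Using \eqref{growth} and $\alpha-k\geq\frac45k$, and minimizing the last term over $\zeta$, we bound this from below by
\[
\frac45kw+\Big(2K-\frac{3(k+K)^2}{16k}\Big)|\tau|^2-2K|\tau||z| .
\]
This expression is concave in $K\in[0,k]$. It is nonnegative at $K=0$ because $|\tau|^2\leq w$. At $K=k$ it equals $\frac45k(|z|-\frac54|\tau|)^2$.

\medskip
\noindent- \emph{The case $S_2(h)=0$.} Here $\Pi=-\eta hw$ and $Z=\eta h^2w$. We must have $\eta(1+\zeta)\leq4/3$, since otherwise $S_2(h)>(1+\zeta)S_1(h/(1+\zeta))\geq0$. By \eqref{ZYP},
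\[
\partial_sS_2=\eta h^2\big(w'-(k+2U+K\zeta)w\big)+2(1-\eta)hw+(k-K\zeta)e .
\]
With \eqref{growth}, this gives
\begin{equation}\label{S2}
\frac{\partial_sS_2}{\eta h^2}\geq(\alpha-k-K\zeta)w+\Big(2K+\frac{k-K\zeta}{\eta\zeta^2}\Big)|\tau|^2-2K|\tau||z| .
\end{equation}
If $\zeta\leq1/2$, the coefficient of $|\tau|^2$ is at least $4K$. The right side is then at least $(\frac45k-\frac12K-\frac14K)w\geq0$.

If $\zeta>1/2$, then $\eta<8/9$, that is, $\gamma<9$. Since $K\leq\eta k$, we have
\[
K\zeta\leq k(\tfrac43-\eta)=\tfrac13(\gamma+3)p .
\]
Moreover, $K\zeta>k$ implies $\eta\zeta^2>1$. Hence $(k-K\zeta)/(\eta\zeta^2)\geq-p/3$ in all cases. Using $|\tau|^2\leq w$ and $2K|\tau|^2-2K|\tau||z|\geq-Kw/2$, we bound the right side of \eqref{S2} from below by
\[
\Big(\frac{4\gamma+9}5-\frac{\gamma+3}3-\frac13-\frac{\gamma-1}2\Big)pw=\frac{29-\gamma}{30}\,pw\geq0 .\qedhere
\]
\end{proof}

\begin{prop}\label{p:strong}
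Assume (A) and $b<0$. Then the inflow solution satisfies $E(L)>0$.
\end{prop}

\begin{proof}
By Lemmas \ref{l:hardy} and \ref{l:cones}, it remains to show that $Z\geq0$ on $[s_1,L]$ when $s_1<L$. On this interval $K\leq0$, so the equations \eqref{ZYP} for $(Z,\Pi)$ form a cooperative system with nonnegative sources. Once $Z$ and $\Pi$ are both nonnegative, they remain so. This settles the case $\Pi(s_1)\geq0$, which includes $s_1=0$.

Otherwise $s_1>0$ and $K(s_1)=0$. It suffices to prove $Z\geq0$ on the maximal interval starting at $s_1$ on which $\Pi<0$. On that interval $w>0$ and $A\neq0$. Since $U(s_1)+d=(\gamma-1)p(s_1)$,
\[
\int_{s_1}^sk=\int_{s_1}^s\frac{-p'}{g}<\int_0^{p(s_1)}\frac{dy}{y+(\gamma-1)p(s_1)}=\ln\frac1\eta .
\]
Thus $\chi:=\eta\exp\int_{s_1}^sk<1$. Put
\[
h=-\frac\Pi{\chi w}>0,\qquad\Omega=Z-\frac{\Pi^2}{\chi w}=Z+2h\Pi+\chi h^2w .
\]
Lemmas \ref{l:growth} and \ref{l:cones} give $G(s_1)>0$ and $\Omega(s_1)\geq0$. From \eqref{ZYP} and $w'=2U(G+w)+2|K|\re(\tau\bar z)$, we get
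\begin{align*}
\Omega'={}&(|K|hU-k)\Omega+2(1-\chi)hw+ke+2\chi h^2UG\\
&+|K|hU\Big(\chi h^2w+e+\frac{2\chi h}U\re(\tau\bar z)\Big).
\end{align*}
The last bracket is at least $\chi(h\sqrt w-\sqrt e)^2$. Hence $\Omega\geq0$ as long as $G>0$. Conversely, $\Omega\geq0$ and $Z\leq|A|^2$ imply
\[
G^2=w|A|^2-\Pi^2\geq(1-\chi)w|A|^2>0,
\]
so $G$ cannot vanish. Therefore $Z\geq\Omega\geq0$ on the whole interval.
\end{proof}

\subsection{General steady states}

\begin{thm}\label{t:spectral}
Assume (A) or (B). Then there exist $C,\theta_0>0$ such that
\begin{equation}\label{decay}
\big|e^{t\mathcal S^{-1}\mathcal L}f\big|_2\leq Ce^{-\theta_0t}|f|_2,\qquad t\geq0,\quad f\in L^2\times L^2 .
\end{equation}
In particular, the spectrum of $\mathcal S^{-1}\mathcal L$ lies in $\{\re\lambda\leq-\theta_0\}$.
\end{thm}

\begin{proof}
We first exclude eigenvalues on the imaginary axis. By the facts recalled in Section \ref{s:linear} and by conjugation, we may assume $u_1\neq u_0$ and $\lambda=i\omega$ with $\omega>0$. Recall that $P''\geq0$.

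\medskip
\noindent- If $u_1<u_0$, then $\mu=-g>0$ and $K=k+\mu>\mu$. By \eqref{coef}, $K'=(k-p)'-U'>0$. Proposition \ref{p:positive}(a) gives $E(L)>0$ for the inflow solution, and Lemma \ref{l:criteria}(i) applies.

\medskip
\noindent- If $u_1>u_0$ and $(K+U)(L)\geq0$, then $K+U\geq0$ everywhere, since $K+U=k-p-d$ is nonincreasing by \eqref{coef}. Consider the system of Lemma \ref{l:criteria}(ii), for which $\tilde\mu(s)=g(L-s)>0$. The inequality $K+U\geq0$ says that $\tilde\mu\leq\tilde K+\tilde U$. The relations $k'\leq-gk$ and $g'=(U-k)g$ say that $\tilde K'\geq\tilde\mu\tilde K$ and $\tilde\mu'=(\tilde K-\tilde U)\tilde\mu$. Moreover, $\tilde B(0)=0$ and $\tilde V(0)=U(L)/2>0$. Proposition \ref{p:positive}(b) gives $\tilde F(L)>0$, so $\tilde B(L)\neq0$.

\medskip
\noindent- If $u_1>u_0$ and $(K+U)(L)<0$, then $g(L)>U(L)$, which Lemma \ref{l:steady}(i) rules out under (B). So (A) holds, and $K+U=(\gamma-1)p-d$ shows that $d>0$, that is, $b<0$. We conclude by Proposition \ref{p:strong} and Lemma \ref{l:criteria}(i).

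\medskip
Assumptions (A) and (B) are preserved along the path of Lemma \ref{l:steady}(ii). Consider the Evans function $\mathcal D(\lambda)=v(1)$, where $(r,v)$ solves \eqref{eig} with $r(0)=v(0)=0$ and $v_x(0)=1$. It is entire in $\lambda$, it depends continuously on the steady state, and its zeros are the eigenvalues. By the above and Proposition \ref{p:hf}, it never vanishes on the boundary of $\{\re\lambda>0,\ |\lambda|<\Lambda\}$. The number of its zeros in this half disk is therefore constant along the path, and it is zero for the constant state.

Hence the closed right half plane lies in the resolvent set, and the resolvent is bounded there by Proposition \ref{p:hf}. By Pr\"uss' theorem \cite{Pruss}, a $C^0$ semigroup on a Hilbert space with this property decays exponentially.
\end{proof}

\section{Local existence}\label{s:local}

We use the standard local theory, recalled in \cite[Proposition 5.1]{MZ}. If $(\rho_{ini},u_{ini})\in H^1\times H^1$ satisfies \eqref{BC} and $\rho_{ini}>0$, then \eqref{NS}-\eqref{BC} has a unique solution in $C([0,T];H^1\times H^1)$ with positive density. The time $T>0$ is controlled by the $H^1$ norm of the data and by $\min\rho_{ini}$. By parabolic regularity, $u\in L^2(0,T;H^2)$.

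We also need the damping estimate of \cite[Proposition 6.1]{MZ}, which holds for every steady state. Let $\Psi=(r,v)=(\rho-\hat\rho,u-\hat u)$. There exist $\varepsilon_1,\theta_1,C>0$, independent of $T$, such that if $\sup_{[0,T]}|\Psi|_{H^1}\leq\varepsilon_1$, then
\begin{equation}\label{damping}
|\Psi(t)|_{H^1}^2\leq Ce^{-\theta_1t}|\Psi(0)|_{H^1}^2+C\int_0^te^{-\theta_1(t-t')}|\Psi(t')|_2^2\,dt',\qquad0\leq t\leq T .
\end{equation}

\section{Nonlinear stability}\label{s:nonlinear}

\begin{thm}\label{t:main}
Let $\nu,\rho_0,u_0,u_1>0$, and let $(\hat\rho,\hat u)$ be the steady solution of \eqref{NS}-\eqref{BC}. Assume either that $P(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma\geq1$, or that $P'>0$, $P''\geq0$ and $u_1\leq u_0e^{\rho_0u_0/\nu}$. Then there exist $\varepsilon,\theta,C>0$ with the following property. For every $(\rho_{ini},u_{ini})\in H^1\times H^1$ that satisfies \eqref{BC} and
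\[
|(\rho_{ini},u_{ini})-(\hat\rho,\hat u)|_{H^1}\leq\varepsilon,
\]
the solution of \eqref{NS}-\eqref{BC} is global, and
\[
|(\rho,u)(t)-(\hat\rho,\hat u)|_{H^1}\leq Ce^{-\theta t}\,|(\rho_{ini},u_{ini})-(\hat\rho,\hat u)|_{H^1},\qquad t\geq0 .
\]
\end{thm}

\begin{remark}
The proof uses (A) or (B) only through \eqref{decay}. By Proposition \ref{p:hf}, the conclusion therefore holds for any pressure with $P'>0$ and any steady state without eigenvalues in $\{\re\lambda\geq0\}$. Theorem \ref{t:spectral} also verifies the spectral hypothesis of \cite[Theorem 6.3]{MZ} under (A) or (B).
\end{remark}

\begin{proof}
Fix $0<\theta<\min(\theta_0,\theta_1/2)$. Suppose that $|\Psi|_{H^1}\leq\delta$ on $[0,T]$, where $\delta\leq\varepsilon_1$ is small. For a function $y$ of time, let $\|y\|^2=\int_0^Te^{2\theta t}y^2\,dt$. The constants below do not depend on $T$ or $\delta$.

The momentum equation gives $|\rho v_t-\nu v_{xx}|_2\leq C|\Psi|_{H^1}$. Testing it with $-v_{xx}/\rho$, we get
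\[
\frac d{dt}|v_x|_2^2+C^{-1}|v_{xx}|_2^2\leq C|\Psi|_{H^1}^2 .
\]
Together with \eqref{damping}, this yields
\begin{equation}\label{M}
\mathcal M:=\sup_{[0,T]}e^{\theta t}|\Psi|_{H^1}+\big\||\Psi|_{H^1}\big\|+\big\||v_{xx}|_2\big\|\leq C|\Psi(0)|_{H^1}+C\big\||\Psi|_2\big\| .
\end{equation}
On the other hand, $\mathcal S\Psi_t-\mathcal L\Psi=\mathcal N$, where $\mathcal N_1=-(rv)_x$ and
\[
\mathcal N_2=-rv_t-r(\hat uv)_x-\rho vv_x-\big(P(\rho)-P(\hat\rho)-P'(\hat\rho)r\big)_x .
\]
Since $H^1\subset L^\infty$, we have $|\mathcal N|_2\leq C\delta(|\Psi|_{H^1}+|v_{xx}|_2)$. Duhamel's formula, \eqref{decay} and Young's convolution inequality give
\[
\big\||\Psi|_2\big\|\leq C|\Psi(0)|_2+C\delta\mathcal M .
\]
For $\delta$ small, \eqref{M} becomes $\mathcal M\leq C|\Psi(0)|_{H^1}$. If $C\varepsilon\leq\delta/2$, the bound $|\Psi|_{H^1}\leq\delta$ is never attained. The solution is then global by the local theory, and the estimate on $\mathcal M$ holds for every $T$.
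\end{proof}

\end{document}
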